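# Nonparametric Tests of Model Incompleteness in Discrete Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether data can refute the hypothesis that an entry game of complete information has a unique equilibrium when payoffs and unobserved heterogeneity are nonparametric. For two firms with monotone excluded shifters, uniqueness is equivalent to three shape restrictions on the choice probabilities, on any product support. For independent log-concave shocks, we compute exactly how much multiplicity remains visible under the least favorable selection mechanism. In the symmetric probit game with independent shocks, incompleteness is detectable under every selection mechanism if and only if the interaction effect exceeds $2\Phi^{-1}(2^{-1/2})\approx1.09$ standard deviations. We also characterize uniqueness with any number of firms, and give a test that has correct level in every sample and is consistent whenever any test has power.

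## 1 Introduction

Discrete games are a standard tool in empirical work on entry, adoption and peer effects. Given covariates $X$ and unobservables $U$, such a model places the outcome in a set of equilibria:
$$Y\in G(U|X).\tag{1.1}$$
The model is *complete* if this set is a singleton. Completeness determines whether a likelihood exists and whether counterfactuals need a theory of equilibrium selection.

Chen and Kaido (2022) propose to test it. Their leading example is an entry game with linear payoffs and normal shocks, and their null hypothesis sets the interaction coefficients to zero. A rejection is evidence of incompleteness only within that family. Outside it, firm 1 may react to firm 2 in some markets and firm 2 to firm 1 in others. Each firm then responds to the other on average, although every market has one equilibrium. This leaves a basic question: can data refute uniqueness itself?

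We answer this question for entry games. We assume that entry decisions are strategic substitutes and that each firm has an exogenous shifter that raises its own profit only. Payoffs may be nonseparable, and unobservables may have any dimension and any dependence. The main results are as follows.

1. With two firms, choice probabilities come from a complete model if and only if they satisfy three explicit shape restrictions (Theorem 3.1). The key one is that each monopoly probability is submodular in the two shifters.
2. If selection follows a latent order of priority, the total violation of submodularity is the sharp lower bound on the share of markets with multiple equilibria (Theorem 3.2).
3. An unrestricted selection mechanism can conceal multiplicity. For independent log-concave shocks, we find the exact share that it cannot conceal (Theorem 3.3). In the probit game with common interaction effect $\beta$, this share is
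$$\big(2\Phi(|\beta|/2)^2-1\big)^+.\tag{1.2}$$
4. With any number of firms and large support, uniqueness is equivalent to a recursive structure, and its observable content is a monotone coupling condition. No restrictions of bounded size suffice for three firms (Theorem 3.4).
5. One linear program gives a test with finite-sample level. Its power tends to one, uniformly over dependent selection mechanisms, whenever any test has guaranteed power above its level (Theorem 3.5).

The third result changes the picture given by the parametric theory. There, any negative interaction effects are detectable under every selection mechanism. Against all complete models, this holds if and only if $|\beta|>2\Phi^{-1}(2^{-1/2})$. At or below this value, some selection mechanism generates exactly the same data as a complete model, even if the shifters have full support. Above it, one inequality on nine covariate values detects incompleteness.

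### 1.1 Relation to the Literature

Incomplete entry models go back to Bresnahan and Reiss (1991) and Tamer (2003). We take the notions of power guarantee and robust testability from Kaido and Zhang (2019) and Chen and Kaido (2022), and the treatment of dependent selection from Epstein, Kaido and Seo (2016). Pelican and Graham (2020) test for interaction in a logit network model. De Paula and Tang (2012, 2020) test whether several equilibria are played in games of incomplete information. Our restrictions can also reveal an equilibrium that is never played.

Lewbel (2007) shows that a complete two-equation system with a binary equation is triangular, in a direction that may vary across individuals. That observation is our starting point. We determine its observable content, and Theorem 3.4(i) extends it to entry games with many firms.

The closest nonparametric work is Lazzati, Quah and Shirai (2025). They test Nash play with monotone best responses by computing mixtures of behavioral types. On a finite support, that approach could also impose uniqueness numerically. We obtain the restrictions in closed form and determine which games violate them. Kline and Tamer (2012) bound best response functions, and Kashaev and Salcedo (2021) discriminate between solution concepts under additive shocks. Dunker, Hoderlein, Kaido and Sherman (2018) recover threshold distributions from the no-entry and duopoly probabilities and use them to bound the distribution of interaction effects. The easy half of Theorem 3.3 uses the same information. Lee and Salanié (2018) use cross derivatives for identification in threshold models. Theorem 3.1 is in the spirit of Bhattacharya's (2021) characterization of single-agent binary choice.

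Mixtures of one-way models also appear in physics, where their restrictions are called causal inequalities (Oreshkov, Costa and Brukner, 2012; Branciard et al., 2016). That literature does not impose our monotonicity conditions. Kashaev, Plávala and Aguiar (2024) apply the related Bell inequalities to choice without interaction.

## 2 Set-up

There are $N$ firms, and the outcome is $Y\in\{0,1\}^N$. Firm $j$ has a shifter $X_j$ in a nonempty closed set $\mathcal X_j\subseteq\mathbb R$. Let $\mathcal X=\prod_j\mathcal X_j$. Other covariates are held fixed. Firm $j$'s best response is to enter if and only if $\pi_j(y_{-j},x_j,U)\ge0$.

**Assumption 1.** (i) $\pi_j$ is nondecreasing and right-continuous in $x_j\in\mathbb R$, and nonincreasing in $y_{-j}$. (ii) $U$ is independent of $X$.

Define the threshold $T_j(y_{-j})=\inf\{x_j:\pi_j(y_{-j},x_j,U)\ge0\}\in[-\infty,\infty]$. It is nondecreasing in $y_{-j}$. The set of pure strategy equilibria is
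$$G(T|x)=\big\{y:\ y_j=1\{x_j\ge T_j(y_{-j})\}\text{ for all }j\big\}.$$

A *structure* $F$ is any distribution of such thresholds. It is *complete* if, with probability one, $|G(T|x)|=1$ for all $x\in\mathcal X$. Its *share of markets with multiplicity* is
$$\kappa(F)=F\big(|G(T|x)|>1\text{ for some }x\in\mathcal X\big).$$

Write $p_y(x)=P(Y=y|X=x)$. Let $\mathfrak q_F$ be the set of choice probabilities $p$ obtained by selecting from $G(T|x)$ with a kernel that may depend on $(T,x)$. Let $\mathcal C$ be the set of choice probabilities generated by complete structures. Both sets are convex.

For two firms, put $a_j=T_j(0)$ and $b_j=T_j(1)$, so that $a\le b$. Vector inequalities, weak or strict, hold in every coordinate. The game has the two equilibria $10$ and $01$ when $a\le x<b$, and one equilibrium otherwise. Let $\nu_F(y|x)=F(G(T|x)=\{y\})$. A measurable $p$ belongs to $\mathfrak q_F$ if and only if
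$$p_{00}(x)=F(a>x),\quad p_{11}(x)=F(b\le x),\quad p_{10}(x)\ge\nu_F(10|x),\quad p_{01}(x)\ge\nu_F(01|x).\tag{2.1}$$

### 2.1 Motivating examples

**Example 1 (Linear entry game).** Let $\pi_j=x_j+\beta_jy_{-j}+U_j$ with $\beta_j\le0$, for $j=1,2$. Then $a_j=-U_j$ and $b_j=-U_j-\beta_j$. With independent standard normal shocks, this is the leading example of Chen and Kaido (2022), with $x_j$ in place of their index.

**Example 2 (Random direction of influence).** In each market either $a_1=b_1$ or $a_2=b_2$. Which equality holds is unobserved and may depend on all other unobservables. This structure is complete.

**Example 3 (Priority models).** Each market has a latent $R\in\{1,2\}$, and firm $R$ is the entrant whenever there are two equilibria. The pair $(T,R)$ is independent of $X$ and otherwise unrestricted. This covers a fixed order of entry and selection by a coin toss.

## 3 Testing Hypotheses

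We test $H_0$: *$F$ is complete*, with all of $F$ as a nuisance parameter. An incomplete structure is *robustly testable* if $\mathfrak q_F\cap\mathcal C=\varnothing$, so that no selection mechanism makes it look complete. Proofs are in the appendices.

### 3.1 Model Completeness under the Null Hypothesis

For $x\le x'$ in $\mathcal X\subseteq\mathbb R^2$, let
$$\Delta_{[x,x']}f=f(x')-f(x_1',x_2)-f(x_1,x_2')+f(x).$$
A function is supermodular if all these differences are nonnegative, and submodular if they are all nonpositive. It is right-continuous if it is continuous along coordinatewise decreasing sequences.

**Theorem 3.1.** *Let $N=2$. Choice probabilities $p$ belong to $\mathcal C$ if and only if they are right-continuous and satisfy:*

- *(S1) $p_y$ is nondecreasing in $x_j$ if $y_j=1$, and nonincreasing in $x_j$ if $y_j=0$.*
- *(S2) Each firm's entry probability is nonincreasing in its rival's shifter.*
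- *(S3) $p_{00}$ and $p_{11}$ are supermodular, and $p_{10}$ and $p_{01}$ are submodular.*

Each restriction involves at most two values of each shifter, and none involves a nuisance parameter. The shifters may be binary.

The reason for (S3) is geometric. In a given market, the values of $x$ at which $y$ is an equilibrium form a quadrant. Under completeness, $y$ is played on this entire quadrant. Under multiplicity, the two monopoly quadrants overlap, and one monopoly must lose part of its quadrant.

In priority models, this loss can be measured. A *grid* is a finite product subset of $\mathcal X$. Its *cells* are the rectangles formed by consecutive grid values.

**Theorem 3.2.** *Let $N=2$, and suppose that $p$ is generated by a priority model. The minimum of $\kappa$ over all priority models that generate $p$ is*
$$\underline\kappa(p)=\sup_{\text{grids}}\ \sum_{\text{cells }Q}\Big[(\Delta_Qp_{10})^++(\Delta_Qp_{01})^+\Big].\tag{3.1}$$

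If $\mathcal X$ is a rectangle and $p$ is twice continuously differentiable, this becomes
$$\underline\kappa(p)=\int_{\mathcal X}\Big[(\partial_1\partial_2p_{10})^++(\partial_1\partial_2p_{01})^+\Big]dx.$$
Within Example 3, submodularity of the monopoly probabilities is therefore the only additional implication of uniqueness.

### 3.2 Least Favorable Selection

We now leave selection unrestricted. For $x^-\le x\le x^+$ and $p\in\mathfrak q_F$, (2.1) gives
$$\Delta_{[x^-,x]}p_{00}=F(x^-<a\le x),\qquad \Delta_{[x,x^+]}p_{11}=F(x<b\le x^+).$$
The two events together imply multiplicity at $x$. Hence
$$\kappa(F)\ge F(a\le x<b)\ge\Delta_{[x^-,x]}p_{00}+\Delta_{[x,x^+]}p_{11}-1.\tag{3.2}$$

This Fréchet bound uses only a $3\times3$ grid and ignores the identity of the monopolist. We show that, for a broad class of games, it is nevertheless all that survives the least favorable selection.

**Assumption 2.** The pairs $(a_1,b_1)$ and $(a_2,b_2)$ are independent. Each $a_j$ and $b_j$ has a Lebesgue density, and $f_{b_j}(s)f_{a_j}(s')\le f_{b_j}(s')f_{a_j}(s)$ for $s<s'$.

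This holds in Example 1 when the shocks are independent with log-concave densities. It restricts only the true structure. The competing structures remain unrestricted.

**Theorem 3.3.** *Let $N=2$ and $\mathcal X=\mathbb R^2$, and let $F$ satisfy Assumption 2. Define*
$$\Lambda=\sup_{x\in\mathbb R^2}\big[F(a\le x)+F(b>x)\big]\in[1,2].$$
*Then*
$$\min\big\{\kappa(F'):\ \mathfrak q_{F'}\cap\mathfrak q_F\ne\varnothing\big\}=\Lambda-1.\tag{3.3}$$
*In particular, $F$ is robustly testable if and only if $\Lambda>1$.*

The work lies in constructing the minimizing $F'$. It must match the no-entry and duopoly probabilities and respect both monopoly bounds, at all $x$ simultaneously. When $\Lambda=1$, the construction is an instance of Example 2. It then matches the data on every smaller support as well.

**Proposition 3.1.** *Consider Example 1 with $\mathcal X=\mathbb R^2$.*

*(i) With independent standard normal shocks and $\beta_1=\beta_2=\beta$, the minimum in (3.3) equals (1.2). The game is robustly testable if and only if $|\beta|>\beta^*:=2\Phi^{-1}(2^{-1/2})$.*

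*(ii) With independent standard logistic shocks, the game is robustly testable if and only if $(1+e^{\beta_1/2})(1+e^{\beta_2/2})<2$.*

*(iii) With standard bivariate normal shocks of correlation $\rho\in[0,1)$ and $\beta_1=\beta_2=\beta$, the game is not robustly testable if $|\beta|\le\beta^*\sqrt{1-\rho}$. It is robustly testable if $|\beta|>(2/\sqrt\pi)\sqrt{1-\rho}$.*

The constants in (iii) are approximately 1.090 and 1.128. They locate the threshold within 4% for every such $\rho$. Positive correlation makes incompleteness easier to detect.

### 3.3 Games with Many Players

A threshold vector is *recursive* if some firm's threshold does not depend on its rivals' actions and, for each action of that firm, the game among the remaining firms is recursive. A one-firm game is recursive. The order of the firms may thus depend on earlier actions.

**Theorem 3.4.** *Let $\mathcal X=\mathbb R^N$, and restrict attention to finite thresholds.*

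*(i) A threshold vector gives a unique equilibrium at every $x$ if and only if it is recursive.*

*(ii) A complete structure generates $p$ if and only if the following two conditions hold. First, for each $y$ there is a probability measure $\mu_y$ on $\mathbb R^N$ with*
$$p_y(x)=\mu_y\big\{s:\ 1\{x_j\ge s_j\}=y_j\text{ for all }j\big\}.\tag{3.4}$$
*Second, there are jointly distributed $S(y)\sim\mu_y$ with $S(y)\le S(y')$ whenever $y\le y'$.*

*(iii) For $N=3$ and every $k$, there is a $p$ that no complete structure generates, although its restriction to each grid with at most $k$ values per coordinate is generated by one.*

The measures $\mu_y$ are identified by (3.4). Part (ii) imposes neither existence nor uniqueness of equilibrium: every monotone coupling turns out to be a complete game. Part (iii) shows that the local form of Theorem 3.1 is special to two firms. Without a sign restriction on interactions, (i) fails for three players (Baumeler and Wolf, 2016).

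### 3.4 The Test and Its Properties

Let $(T_i,X_i)$, $i=1,\dots,n$, be i.i.d. with law $F\times P_X$. Suppose that an equilibrium exists almost surely at every $x$. Let $\mathcal P_F^n$ collect all laws of the data with $Y_i\in G(T_i|X_i)$. Selection in one market may depend on the entire sample.

We use a minimum-distance version of the conditional Kolmogorov statistic (Andrews, 1997):
$$\hat S_n=\inf_{q\in\mathcal C}\ \max_y\ \sup_{z\in\mathbb R^N}\Big|\frac1{\sqrt n}\sum_{i=1}^n\big(1\{Y_i=y\}-q_y(X_i)\big)1\{X_i\le z\}\Big|.$$
The test rejects when
$$\hat S_n>c_\alpha:=\sqrt{\tfrac12\log\big(2(2e)^N/\alpha\big)}.$$

Only finitely many threshold patterns matter at the sample points, so $\hat S_n$ is the value of a linear program. For two firms, the constraints on $q$ are (S1)–(S3) on the grid of observed shifter values. The program then has $O(n^2)$ variables and constraints, and $c_{0.05}\approx1.88$.

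**Assumption 3.** For each $j$, either $\mathcal X_j$ is finite or $X_j$ has no atoms.

**Theorem 3.5.** *Let $N$ be arbitrary. Parts (ii) and (iii) use Assumption 3.*

*(i) If $F$ is complete, then $P(\hat S_n>c_\alpha)\le\alpha$ for every $n$.*

*(ii) Suppose the data are i.i.d. with choice probabilities $p$. Either $p$ agrees $P_X$-almost everywhere with a member of $\mathcal C$, or $P(\hat S_n>c_\alpha)\to1$.*

*(iii) Either some $p\in\mathfrak q_F$ agrees $P_X$-almost everywhere with a member of $\mathcal C$, or*
$$\inf_{P^n\in\mathcal P_F^n}P^n(\hat S_n>c_\alpha)\to1.$$

In the first case of (iii), $\mathcal P_F^n$ contains a null law. No level-$\alpha$ test then has guaranteed power above $\alpha$, at any sample size.

If each shifter is an index $W_j'\delta_j$ with unknown coefficients, one can reject when the test rejects for every $\delta$. By (i), this preserves the level.

## 4 Numerical Illustrations

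Consider Example 1 with independent standard normal shocks and $\beta_1=\beta_2=\beta$. The largest true probability of multiplicity over $x$ is $(2\Phi(|\beta|/2)-1)^2$. The table compares it with the guaranteed share (1.2).

| $-\beta$ | 1 | $\beta^*$ | 1.5 | 2 | 3 |
|---|---|---|---|---|---|
| Largest true probability | 0.147 | 0.172 | 0.299 | 0.466 | 0.751 |
| Guaranteed share | 0 | 0 | 0.196 | 0.416 | 0.742 |

At the threshold, up to 17% of markets have two equilibria at a given $x$, and yet the data may be those of a complete model. Above the threshold, suppose $X$ has a positive density on $\mathbb R^2$. Right-continuity of $p_{00}$ and $p_{11}$, together with (3.2), excludes the first case of Theorem 3.5(iii). The test is then consistent under all selection mechanisms.

Particular mechanisms can reveal more. Let $\beta_1,\beta_2<0$, and let firm 2 have priority with probability $\theta>0$, independently of the shocks. Put $L_j=\phi(x_j+\beta_j)/\phi(x_j)$. Differentiation gives
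$$\partial_1\partial_2p_{10}(x)=\phi(x_1)\phi(x_2)\big[\theta(L_1-1)(1-L_2)-L_2\big].$$
This is positive when $L_2<1$ and $L_1$ is large. With full support, arbitrarily weak interactions are therefore detected under this mechanism. On a bounded support, both monopoly probabilities are submodular once the $\beta_j$ are close enough to zero, and Theorem 3.2 gives an equivalent complete model.

## 5 Concluding Remarks

Equilibrium uniqueness is refutable without parametric assumptions. With two firms its content is a short list of inequalities, and in standard models its robust testability has a sharp positive threshold.

The results concern binary actions and pure strategies. The threshold is exact under Assumption 2 and only bracketed for correlated normal shocks. The critical value $c_\alpha$ is conservative, and we have not studied finite-sample power. With two firms and discrete shifters, Theorem 3.1 allows standard moment inequality tests to be used instead.

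## References

Andrews, D. W. K. (1997). A conditional Kolmogorov test. *Econometrica* 65.

Artstein, Z. (1983). Distributions of random sets and random selections. *Israel Journal of Mathematics* 46.

Baumeler, Ä. and S. Wolf (2016). The space of logically consistent classical processes without causal order. *New Journal of Physics* 18.

Bhattacharya, D. (2021). The empirical content of binary choice models. *Econometrica* 89.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24.

Branciard, C., M. Araújo, A. Feix, F. Costa and Č. Brukner (2016). The simplest causal inequalities and their violation. *New Journal of Physics* 18.

Bresnahan, T. and P. Reiss (1991). Empirical models of discrete games. *Journal of Econometrics* 48.

Cairoli, R. (1970). Une inégalité pour martingales à indices multiples et ses applications. *Séminaire de Probabilités IV*.

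Chen, S. and H. Kaido (2022). Robust tests of model incompleteness in the presence of nuisance parameters. arXiv:2208.11281.

de Paula, Á. and X. Tang (2012). Inference of signs of interaction effects in simultaneous games with incomplete information. *Econometrica* 80.

de Paula, Á. and X. Tang (2020). Testable implications of multiple equilibria in discrete games with correlated types. arXiv:2012.00787.

Dunker, F., S. Hoderlein, H. Kaido and R. Sherman (2018). Nonparametric identification of the distribution of random coefficients in binary response static games of complete information. *Journal of Econometrics* 206.

Epstein, L., H. Kaido and K. Seo (2016). Robust confidence regions for incomplete models. *Econometrica* 84.

Fulkerson, D. R. (1971). Blocking and anti-blocking pairs of polyhedra. *Mathematical Programming* 1.

Kaido, H. and Y. Zhang (2019). Robust likelihood ratio tests for incomplete economic models. Working paper.

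Kashaev, N., M. Plávala and V. Aguiar (2024). Entangled vs. separable choice. arXiv:2403.09045.

Kashaev, N. and B. Salcedo (2021). Discerning solution concepts for discrete games. *Journal of Business & Economic Statistics* 39.

Kline, B. and E. Tamer (2012). Bounds for best response functions in binary games. *Journal of Econometrics* 166.

Lazzati, N., J. K.-H. Quah and K. Shirai (2025). An ordinal approach to the empirical analysis of games with monotone best responses. *Quantitative Economics* 16.

Lee, S. and B. Salanié (2018). Identifying effects of multivalued treatments. *Econometrica* 86.

Lewbel, A. (2007). Coherency and completeness of structural models containing a dummy endogenous variable. *International Economic Review* 48.

Oreshkov, O., F. Costa and Č. Brukner (2012). Quantum correlations with no causal order. *Nature Communications* 3.

Pelican, A. and B. Graham (2020). An optimal test for strategic interaction in social and economic network formation between heterogeneous agents. Working paper.

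Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. *Annals of Mathematical Statistics* 24.

Szabó, T. and E. Welzl (2001). Unique sink orientations of cubes. *Proceedings of FOCS*.

Tamer, E. (2003). Incomplete simultaneous discrete response model with multiple equilibria. *Review of Economic Studies* 70.

van Zwet, W. R. (1979). Mean, median, mode II. *Statistica Neerlandica* 33.

## A Notation and Preliminaries

The space of threshold vectors is compact. Every sequence of structures, or of priority models, therefore has a weakly convergent subsequence. The set $G(t|x)$ depends only on the indicators $1\{x_j\ge t_j(y_{-j})\}$. We use three consequences.

- **(P1)** For fixed $t$, these indicators are the same at $x$ and at every sufficiently close $x'\ge x$.
- **(P2)** Suppose $F_n\to F$ weakly and no $x_j$ is an atom of a threshold of firm $j$ under $F$. Then probabilities of events determined by these indicators converge.
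- **(P3)** For $N=2$, weak convergence implies $F(a<b)\le\liminf F_n(a<b)$, since $\{a<b\}$ is open.

Let $\lfloor s\rfloor_j$ be the largest element of $\mathcal X_j$ not exceeding $s$, or $\min\mathcal X_j$ if there is none. This map is nondecreasing and right-continuous, and it fixes $\mathcal X_j$. We apply it to vectors coordinatewise.

**Lemma A.1.** *Let $N=2$, and let $p$ be right-continuous. Suppose that on every grid, $p$ is generated by a priority model whose share of markets with multiplicity on that grid is at most $k$. Then $p$ is generated on $\mathcal X$ by a priority model with $P(a<b)\le k$.*

*Proof.* Let $D_n\subset\mathbb R$ be increasing finite sets with dense union. Take the given model on the grid $\lfloor D_n\rfloor_1\times\lfloor D_n\rfloor_2$. Replace each threshold $t$ of firm $j$ by
$$t'=\max\{d\in D_n:\lfloor d\rfloor_j<t\},\qquad\max\varnothing=-\infty.$$
If $a_j'<b_j'$, some grid value lies in $[a_j,b_j)$. So the new model has $P(a'<b')\le k$.

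For $s<\max D_n$, let $s^+$ be the least element of $D_n$ exceeding $s$. Then $s\ge t'$ if and only if $\lfloor s^+\rfloor_j\ge t$. For large $n$, the new model thus generates $p(\lfloor x^+\rfloor)$ at $x$, and this converges to $p(\lfloor x\rfloor)$.

By (P2), a weak limit generates $p(\lfloor x\rfloor)$ whenever the coordinates of $x$ avoid a countable set. By (P1) and right-continuity, it does so everywhere. Now apply (P3). ∎

**Lemma A.2.** *Under Assumption 3, every sequence in $\mathcal C$ has a subsequence that converges $P_X$-almost everywhere to a member of $\mathcal C$.*

*Proof.* Replace each threshold $t$ of firm $j$ by $\inf\{s:\lfloor s\rfloor_j\ge t\}$. The new game at $x$ is the old game at $\lfloor x\rfloor$. We may therefore assume that the structures are complete on $\mathbb R^N$, and that firm $j$'s thresholds lie in $\mathcal X_j\cup\{\pm\infty\}$ when $\mathcal X_j$ is finite.

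The set of threshold vectors with a unique equilibrium throughout $\mathbb R^N$ is closed. Indeed, if $t^n\to t$, then $G(t^n|x)=G(t|x)$ eventually for every $x$ that avoids the entries of $t$, and (P1) covers the remaining $x$. A weak limit of the structures is thus complete.

For finite $\mathcal X_j$, firm $j$'s indicators are continuous on its finite set of thresholds. For the other coordinates, $X_j$ almost surely avoids the atoms of the limit. Convergence follows as in (P2). ∎

## B Details on the Examples

**Proof of Proposition 3.1.** (i) Put $c=|\beta|/2$ and $h(s)=\Phi(c+s)^2+\Phi(c-s)^2$. By the Cauchy–Schwarz inequality,
$$\Phi(x_1)\Phi(x_2)+\Phi(2c-x_1)\Phi(2c-x_2)\le\sqrt{h(x_1-c)h(x_2-c)},$$
with equality when $x_1=x_2$. Hence $\Lambda=\sup_{s\ge0}h(s)$.

The derivative $h'(s)$ has the sign of
$$g(s)=\log\Phi(c+s)-\log\Phi(c-s)-2cs.$$
The function $m=\phi/\Phi$ is convex on $\mathbb R$ (Sampford, 1953). So $g'(s)=m(c+s)+m(c-s)-2c$ is nondecreasing for $s\ge0$. Since $g(0)=0$, the sign of $h'$ can change only from negative to positive. Thus $\Lambda=\max\{h(0),h(\infty)\}=\max\{2\Phi(c)^2,1\}$. Apply Theorem 3.3.

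(ii) Put $e_j=e^{\beta_j/2}$ and $t_j=e^{x_j+\beta_j/2}$. Then
$$\frac1{F(a\le x)}=\prod_j(1+e_j/t_j),\qquad\frac1{F(b>x)}=\prod_j(1+e_jt_j).$$
The two probabilities sum to at most one if and only if
$$\Big(\frac{e_1}{t_1}+\frac{e_2}{t_2}+\frac{e_1e_2}{t_1t_2}\Big)\big(e_1t_1+e_2t_2+e_1e_2t_1t_2\big)\ge1.$$
By Cauchy–Schwarz, the minimum of the left side is $(e_1+e_2+e_1e_2)^2$, attained at $t_1=t_2=1$. So $\Lambda=1$ if and only if $(1+e_1)(1+e_2)\ge2$.

(iii) Write $U_j=\sqrt\rho\,W+\sqrt{1-\rho}\,\varepsilon_j$ with independent standard normal variables. Let $|\beta|\le\beta^*\sqrt{1-\rho}$. By (i) and rescaling, the game conditional on $W=0$ shares choice probabilities with a complete structure. Translate that structure by $-\sqrt\rho\,W$ and average over $W$. The result is complete. Its choice probabilities satisfy (2.1) for the original game, because (2.1) is linear in $(p,F)$.

For the other claim, take $x=(c,c)$ and let $x^\pm\to\pm\infty$ in (3.2). It suffices to show $P(\max_jU_j\le c)>1/2$. We use a mean–median argument of the kind in van Zwet (1979). Write $\max_jU_j=S+D$, where $S=(U_1+U_2)/2$ and $D=|U_1-U_2|/2$ are independent. Let $d=ED=\sqrt{(1-\rho)/\pi}$. Then
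$$P(S+D\le d)-\tfrac12=\int_0^\infty f_S(z)r(z)\,dz,\qquad r(z)=P(D\le d-z)-P(D>d+z).$$
Here $\int_0^\infty r=E(d-D)=0$. Since $D$ has a decreasing density, $r$ decreases on $[0,d]$, and it is negative afterwards. So $r$ changes sign once, from positive to negative. As $f_S$ decreases on $[0,\infty)$, the integral is nonnegative. Since $c>d$, the claim follows. ∎

## C Lemmas and Proofs

In C.1 and C.2, a finite support is labeled $\mathcal X_j=\{1,\dots,m_j\}$, and thresholds are taken in $\{1,\dots,m_j+1\}$. A market then has multiplicity if and only if $a<b$. We write $\Delta_t$ for the difference over $[t-(1,1),t]$.

### C.1 Empirical content of completeness

**Proof of Theorem 3.1.** *Necessity.* Under completeness,
$$p_y(x)=E\prod_{j=1}^21\big\{1\{x_j\ge T_j(y_{-j})\}=y_j\big\}.$$
Each factor is monotone and right-continuous in one coordinate. This gives right-continuity, (S1) and (S3).

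In a market without multiplicity, $[a_j,b_j)\cap\mathcal X_j=\varnothing$ for some firm $j$. Then $Y_j=1\{x_j\ge a_j\}$ does not depend on $x_{-j}$, and $Y_{-j}=1\{x_{-j}\ge T_{-j}(Y_j)\}$ is nonincreasing in $x_j$. This gives (S2).

*Sufficiency.* By Lemma A.1 with $k=0$, we may assume that $\mathcal X$ is finite.

*Step 1: Nonnegative measures.* Extend $p$ to $x_j\in\{0,\dots,m_j+1\}$ as follows. Draw $Y$ from $p$ at the nearest point of $\mathcal X$. Then overwrite $Y_j$ by 0 if $x_j=0$, and by 1 if $x_j=m_j+1$. The extension still satisfies (S2).

For $t\in\prod_j\{1,\dots,m_j+1\}$, put $\mu_y(t)=(-1)^{y_1+y_2}\Delta_tp_y$. This is obtained by applying, in each coordinate $j$, the backward difference multiplied by $2y_j-1$. At $t_j=1$, that operation returns $p_{(1,y_{-j})}$ evaluated at $x_j=1$. At $t_j=m_j+1$, it returns $p_{(0,y_{-j})}$ evaluated at $x_j=m_j$.

Consequently $\mu_y(t)\ge0$. This follows from (S3) if neither coordinate of $t$ is extreme, and from (S1) if exactly one is. If both are, $\mu_y(t)$ is a probability. Telescoping gives
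$$p_y(x)=\sum_{t:\ 1\{x_j\ge t_j\}=y_j,\ j=1,2}\mu_y(t).\tag{C.1}$$

*Step 2: Splitting by direction.* Since $\sum_yp_y=1$, we have $\mu_{00}-\mu_{01}=\mu_{10}-\mu_{11}$. Define, pointwise in $t$,
$$\alpha_i=\min(\mu_{i0},\mu_{i1}),\qquad\gamma_0=(\mu_{00}-\mu_{01})^+,\qquad\gamma_1=(\mu_{01}-\mu_{00})^+.$$
These are nonnegative, and $\mu_y=\alpha_{y_1}+\gamma_{y_2}$.

Let $h=p_{00}+p_{10}$. Then $\alpha_0-\alpha_1=\mu_{00}-\mu_{10}=\Delta h$. Since $h=1$ at $x_2=0$, (S2) gives
$$\sum_{t_2\le l}(\alpha_0-\alpha_1)(t_1,t_2)=h(t_1,l)-h(t_1-1,l)\ge0,$$
with equality at $l=m_2+1$. Thus $\alpha_0(t_1,\cdot)$ and $\alpha_1(t_1,\cdot)$ have equal mass and are stochastically ordered. Their quantile coupling is a measure on pairs $a_2\le b_2$. Attach $a_1=b_1=t_1$ to it.

Symmetrically, couple $\gamma_0(\cdot,t_2)$ with $\gamma_1(\cdot,t_2)$ to obtain pairs $a_1\le b_1$, and attach $a_2=b_2=t_2$.

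*Step 3: The structure.* Let $F$ be the sum of all these measures. Every game in its support has a unique equilibrium at every $x$. The image of $F$ under $(T_1(y_2),T_2(y_1))$ is $\alpha_{y_1}+\gamma_{y_2}=\mu_y$. By (C.1), $F(y\in G(T|x))=p_y(x)$. Summing over $y$ shows that $F$ has mass one. ∎

### C.2 Priority models

**Proof of Theorem 3.2.** It suffices to prove, for finite $\mathcal X$, that the minimum equals the sum in (3.1) over the cells of $\mathcal X$. Restriction to grids then gives the general lower bound, and Lemma A.1 gives attainment.

*Step 1: Markets as paths.* Represent $(a,b,R)$ by a lattice path from $a$ to $b$. It goes up and then right if $R=1$, and right and then up if $R=2$. A market has multiplicity exactly when its path has a bend. Priority models thus correspond to distributions on increasing paths with at most one bend.

Let $I_s(x)=1\{x_1\ge s_1,\ x_2<s_2\}$. The indicator of $Y=10$ equals $I_{(a_1,b_2)}$ if $R=1$, and $I_a+I_b-I_{(b_1,a_2)}$ if $R=2$. In both cases,
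$$1\{Y=10\}=I_a+\sum_{\text{upward steps }s\to s'}(I_{s'}-I_s).\tag{C.2}$$
Also, $1\{Y=00\}=1\{x<a\}$ and $1\{Y=11\}=1\{x\ge b\}$. Hence $p$ depends only on the law of the starting point, the law of the endpoint, and the total mass on each step. Exchanging the tails of two equally weighted paths at a common node leaves $p$ unchanged.

Call $t$ *interior* if $2\le t_j\le m_j$ for both $j$. Interior nodes index the cells of $\mathcal X$. For such $t$ we have $\Delta_tI_s=-1\{s=t\}$. So (C.2) gives
$$\Delta_tp_{10}=B(t)-B'(t).\tag{C.3}$$
Here $B(t)$ is the mass of paths that reach $t$ from the left and leave it upward. The term $B'(t)$ is the mass of paths that contain $t$ and do neither.

*Step 2: Removing bends.* Take a distribution on paths that generates $p$ and minimizes the mass of bent paths. It exists by compactness.

All its right-then-up bends are interior. Otherwise, such a bend $(b_1,a_2)$ has $a_2=1$ or $b_1=m_1+1$. In the first case delete the horizontal leg, and in the second delete the vertical leg. The three outcome formulas above are unchanged on $\mathcal X$, and a bend disappears.

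Next, suppose that $B(t)$ and $B'(t)$ are both positive. Take equal small masses of one path of each kind, and exchange their tails at $t$. The first new path arrives from the left and then stops or continues right. The second starts at $t$ or arrives from below, and then continues upward. Neither bends at $t$, and any other bend is inherited from the second old path. This gives a priority model with fewer bends, a contradiction.

Therefore $B(t)=(\Delta_tp_{10})^+$ by (C.3). By symmetry between the firms, up-then-right bends are interior and have mass $(\Delta_tp_{01})^+$ at $t$. Summing over $t$ proves the claim. ∎

### C.3 Least favorable selection

We first solve a finite problem. The argument combines garbling (Blackwell, 1953) with anti-blocking polarity (Fulkerson, 1971).

A *chain* is a finite sequence in $[0,1]^2$ from $(0,1)$ to $(1,0)$ with two properties: its increments lie in $[0,\infty)\times(-\infty,0]$, and its nonzero increments turn weakly clockwise. A chain $v$ and the coordinate axes bound a convex polygon $K(v)$.

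For two chains $v$ and $w$, write
$$v_i=(A_1(i),C_1(i)),\quad0\le i\le m_1,\qquad w_l=(A_2(l),C_2(l)),\quad0\le l\le m_2.$$
By convexity, wherever the denominators are positive,
$$(1-C_j)/A_j\text{ is nondecreasing},\qquad(1-A_j)/C_j\text{ is nonincreasing}.\tag{C.4}$$

Call $(v,w)$ *$k$-feasible* if there are random thresholds $a\le b$ in $\prod_j\{1,\dots,m_j\}$ with the following properties. Here $x$ ranges over $\prod_j\{0,\dots,m_j\}$, and $A_j,C_j$ are evaluated at $x_j$.

- **(M1)** $P(a\le x)=A_1A_2$ and $P(b>x)=C_1C_2$.
- **(M2)** $P(G(T|x)=\{10\})\le A_1C_2$ and $P(G(T|x)=\{01\})\le C_1A_2$.
- **(M3)** $P(a<b)\le k$.

**Lemma C.1.** *If $(v^*,w^*)$ is $k$-feasible, $K(v)\subseteq K(v^*)$ and $K(w)\subseteq K(w^*)$, then $(v,w)$ is $k$-feasible.*

*Proof.* Two operations on a chain preserve feasibility.

First, we may delete a point other than an endpoint, moving thresholds located there to the next point. Behavior at the remaining points is unchanged.

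Second, we may insert $(1-\theta)v_{i-1}+\theta v_i$ between two neighbors. Toss one independent coin with success probability $\theta$. On success, move those thresholds of the firm that equal $i$ to the new point. The firm's behavior at the new point copies that at $i$ with probability $\theta$, and that at $i-1$ otherwise. So (M1) and (M2) hold by linearity. Neither operation separates equal thresholds, so (M3) is preserved.

Now extend a nondegenerate edge of $v$ to a line. The part of the polygonal line of $v^*$ strictly beyond it is empty or a single open arc, because $K(v^*)$ is convex and both endpoints are on the inner side. Insert the ends of this arc and delete the points between them. This intersects the polygon with the inner half-plane.

After doing so for every edge, the polygon is $K(v)$. Further insertions and deletions give exactly $v$. Treat $w$ in the same way. ∎

**Lemma C.2.** *If $0<k<1$ and $\langle v_i,w_l\rangle\le1+k$ for all $i,l$, then $(v,w)$ is $k$-feasible.*

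*Proof. Step 1: Enlarging the chains.* The polygon
$$L=\{u\in[0,1]^2:\ \langle v_i,u\rangle\le1+k\text{ for all }i\}$$
contains $K(w)$, $(k,1)$ and $(1,k)$. Its outer boundary is a chain $(0,1),w_1^*,\dots,w_r^*,(1,0)$ of distinct vertices. Here $w_1^*=(\xi,1)$ ends the top edge, $w_r^*=(1,\zeta)$ begins the right edge, and $\xi,\zeta\ge k$. All $w_l^*$ have positive coordinates.

For $1\le l<r$, the edge $[w_l^*,w_{l+1}^*]$ lies on a line $\langle v_l^*,\cdot\rangle=1+k$, where $v_l^*$ is one of the $v_i$. Put $v_0^*=(k/\xi,1)$ and $v_r^*=(1,k/\zeta)$. Then
$$\langle v_{l-1}^*,w_l^*\rangle=\langle v_l^*,w_l^*\rangle=1+k,\qquad l=1,\dots,r.\tag{C.5}$$

Thus $v_l^*-v_{l-1}^*$ is a multiple of $w_l^*$ rotated clockwise by a right angle. The multiple is nonnegative. For $l=1$ and $l=r$, this holds because all the points lie in $[0,1]^2$. For the other $l$, it holds because $\langle v_l^*-v_{l-1}^*,w_{l+1}^*\rangle\ge0$ and $w_{l+1}^*$ lies strictly clockwise of $w_l^*$.

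Therefore $(0,1),v_0^*,\dots,v_r^*,(1,0)$ is a chain. Each of its edges lies on the top or right side of the square, or on a line $\langle\cdot,w_l^*\rangle=1+k$. So its polygon contains $K(v)$. By Lemma C.1, it suffices to treat the two enlarged chains. From now on, $A_j$ and $C_j$ refer to them.

The pairs $(v_0^*,w_1^*),(v_1^*,w_1^*),(v_1^*,w_2^*),\dots,(v_r^*,w_r^*)$ define a path $z^0,\dots,z^S$ of index pairs. Each step raises one index by one. By construction and (C.5),
$$A_1A_2+C_1C_2=1+k\ \text{ on the path},\qquad C_1=C_2=1\text{ at }z^0,\qquad A_1=A_2=1\text{ at }z^S.\tag{C.6}$$
All of $A_1,A_2,C_1,C_2$ are positive on the path.

*Step 2: The coupling.* Give $a$ and $b$ the product laws prescribed by (M1). Let $\sigma$ be the first $s$ at which $a\le z^s$. Let $\tau$ be the first $s$ at which $b>z^s$ fails. Either is set to $S+1$ if there is no such $s$. By (C.6),
$$P(\sigma\le s)=k+P(\tau\le s)\quad(0\le s\le S),\qquad P(\tau=0)=P(\sigma=S+1)=0.$$
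We can therefore couple $a$ and $b$ so that $(\sigma,\tau)=(0,S+1)$ with probability $k$, and $\sigma=\tau\in\{1,\dots,S\}$ otherwise.

In the first case, $a\le z^0\le z^S<b$. In the second, suppose that step $s=\sigma$ raises coordinate $j$. The definitions of $\sigma$ and $\tau$ force
$$a_j=b_j=z_j^s,\qquad a_{-j}\le z_{-j}^s<b_{-j}.$$
Hence $a\le b$ always, and (M1) and (M3) hold. Note also that $\sigma\le\tau$.

*Step 3: The monopoly bounds.* The properties in (C.6) and Step 2 are symmetric in the firms, so we treat only the outcome $10$. It is an equilibrium exactly on the event $E=\{a_1\le x_1,\ b_2>x_2\}$.

If $A_1$ or $C_2$ equals 0 or 1 at $x$, then $P(E)\le\min(A_1,C_2)=A_1C_2$. Otherwise $x_1<z_1^S$ and $x_2>z_2^0$. Choose a path point $z=z^s$ with $z_1=x_1$, or choose $z=z^0$ if $x_1<z_1^0$. One of two cases applies.

*Case 1: $x_1\ge z_1$ and $x_2\le z_2$.* The event $\{a_1>x_1,\ b_2\le x_2\}$ implies $\tau\le s<\sigma$, so it has probability zero. Hence $P(E)=A_1+C_2-1\le A_1C_2$.

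*Case 2: $x_1\le z_1$ and $x_2\ge z_2$.* If $10$ is the only equilibrium, then either $b_1\le x_1$ and $b_2>x_2$, or $a_1\le x_1$ and $a_2>x_2$. By (M1),
$$P(G(T|x)=\{10\})\le(1-C_1)C_2+A_1(1-A_2)=A_1C_2\Big[\frac{1-C_1}{A_1}+\frac{1-A_2}{C_2}\Big].$$
By (C.4), the bracket is at most its value at $z$. By (C.6), that value is $(A_1+C_2-1-k)/(A_1C_2)$, evaluated at $z$, which is at most one. This proves (M2). ∎

**Proof of Theorem 3.3.** *Lower bound.* If $\mathfrak q_{F'}$ meets $\mathfrak q_F$, the two structures have the same $p_{00}$ and $p_{11}$. Apply (3.2) to $F'$, let $x^\pm\to\pm\infty$, and take the supremum over $x$. This gives $\kappa(F')\ge\Lambda-1$.

*Attainment.* If $\Lambda=2$, take $F'=F$. Otherwise, choose $k_n\in(0,1)$ decreasing to $\Lambda-1$. Let $D_n\subset\mathbb R$ be increasing finite sets with dense union.

Put $A_j(s)=F(a_j\le s)$ and $C_j(s)=F(b_j>s)$. Evaluate $(A_j,C_j)$ along $D_n\cup\{\pm\infty\}$. By the likelihood ratio condition, this gives a chain for each firm. By independence, all inner products between the two chains are at most $\Lambda$. Lemma C.2 gives a structure $F_n$, with thresholds in $D_n\cup\{\infty\}$, that satisfies (M1)–(M3) with $k_n$.

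Let $F'$ be a weak limit of a subsequence. By (M1), each of the vectors $a$ and $b$ has the same law under $F'$ as under $F$. In particular, the thresholds have no atoms. By (P3), $\kappa(F')\le\Lambda-1$. By (P2) and continuity in $x$, the bounds (M2) hold under $F'$ at every $x$.

Let $r(x)=1-F(a>x)-F(b\le x)$, which is common to both structures. By (2.1), a structure $H\in\{F,F'\}$ allows exactly the values
$$p_{10}(x)\in\big[\nu_H(10|x),\ r(x)-\nu_H(01|x)\big].$$
Independence under $F$ gives $r-\nu_F(01|\cdot)=A_1C_2$ and $r-\nu_F(10|\cdot)=C_1A_2$. So (M2) says that the lower end of each interval is at most the upper end of the other. The choice $p_{10}=\max\{\nu_F(10|\cdot),\nu_{F'}(10|\cdot)\}$ therefore defines a member of $\mathfrak q_F\cap\mathfrak q_{F'}$. ∎

### C.4 Many players

**Proof of Theorem 3.4.** We use an identity related to the outmap characterization of unique sink orientations (Szabó and Welzl, 2001).

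Let $s(y)\in\mathbb R^N$ be any family of vectors indexed by outcomes. For $x\in[-\infty,\infty]^N$, put $e_j(y,x_j)=1\{1\{x_j\ge s_j(y)\}=y_j\}$ and
$$n_0(x)=\sum_y\prod_je_j(y,x_j),\qquad n_1(x)=\sum_y\prod_j\big(1-e_j(y,x_j)\big).$$
Infinite coordinates of $x$ act like sufficiently large finite ones. Observe that
$$1-e_j(y,x_j)=e_j(y,\infty)+e_j(y,-\infty)-e_j(y,x_j).$$
The same identity holds with $e_j$ and $1-e_j$ interchanged. Multiply over $j$ and sum over $y$. This writes $n_1(x)$ as an affine combination of values of $n_0$, and $n_0(x)$ as an affine combination of values of $n_1$. The coefficients do not depend on $s$. Hence
$$n_0\equiv1\iff n_1\equiv1.\tag{C.7}$$
Note that $n_1(x)$ counts the fixed points of $y\mapsto(1\{x_j<s_j(y)\})_j$.

(i) A recursive game has a unique equilibrium, by induction. Conversely, suppose the equilibrium is always unique. Put $s_j(y)=t_j(y_{-j})$, so that $n_0\equiv1$.

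If $s(\mathbf0)<s(\mathbf1)$, then at $x=s(\mathbf0)$ both $\mathbf0$ and $\mathbf1$ are counted by $n_1$. This contradicts (C.7). So $s_j(\mathbf0)=s_j(\mathbf1)$ for some $j$, and that firm's threshold is constant by monotonicity. Taking $x_j=\pm\infty$ shows that both reduced games always have a unique equilibrium. Induction finishes the proof.

(ii) For necessity, take $S_j(y)=T_j(y_{-j})$.

For sufficiency, apply the construction above to $s=S$. By (3.4), $En_0(x)=\sum_yp_y(x)=1$. This extends to infinite coordinates by bounded convergence. The affine identity gives $En_1(x)=1$.

The map $y\mapsto(1\{x_j<S_j(y)\})_j$ is monotone, so $n_1(x)\ge1$ by Tarski's fixed point theorem. Thus, almost surely, $n_1=1$ at all rational $x$. Right-continuity extends this to all $x$. By (C.7), $n_0\equiv1$ almost surely.

Finally, fix $j$ and $y_{-j}$. For each $l\ne j$, set $x_l=\infty$ if $y_l=1$ and $x_l=-\infty$ otherwise. Then $n_0\equiv1$ reads
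$$1\{x_j\ge S_j(1,y_{-j})\}+1\{x_j<S_j(0,y_{-j})\}=1\quad\text{for all }x_j.$$
So $S_j(y)$ does not depend on $y_j$. Therefore $T_j(y_{-j})=S_j(y)$ defines a complete structure that generates $p$.

(iii) Let $V$ be uniform on $[0,1]$, and let $\epsilon=1/(2k)$. Define
$$\mu=\tfrac23\,\mathrm{Law}(V,-V)+\tfrac13\delta_{(-2,-2)},\qquad\mu'=\tfrac23\,\mathrm{Law}(V,-V-\epsilon)+\tfrac13\delta_{(2,2)}.$$
To define $p$, let $Y_1=1\{x_1\ge0\}$. Draw the thresholds of firms 2 and 3 from $\mu$ if $Y_1=0$, and from $\mu'$ if $Y_1=1$.

Then $\mu_{000}=\delta_0\times\mu$ and $\mu_{100}=\delta_0\times\mu'$. These measures give the increasing set $\{s_2+s_3\ge0\}$ probabilities $2/3$ and $1/3$, respectively. So the condition in (ii) fails.

On a grid with at most $k$ values of $x_3$, the thresholds $-V$ and $-V-\epsilon$ give the same behavior outside an event $E$ with $P(E)\le1/2$. Outside $E$, use $(V,-V)$ for both actions of firm 1. On $E$, pair $(V,-V)$ with $(2,2)$, and pair $(-2,-2)$ with $(V,-V-\epsilon)$. This uses mass at most $1/3$ from each atom. Pair what remains of the two atoms with each other. All pairs are ordered, so they define a recursive structure that generates $p$ on the grid. ∎

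### C.5 Size and power

**Proof of Theorem 3.5.** (i) Let $q\in\mathcal C$ be the true choice probabilities. Condition on $X_1,\dots,X_n$ and fix $y$. The variables $\xi_i=1\{Y_i=y\}-q_y(X_i)$ are independent and centered, and each lies in an interval of length one. Put $M(z)=\sum_i\xi_i1\{X_i\le z\}$.

We iterate Doob's inequality, as in Cairoli (1970). For every $z_{-j}$, the process $M$ is a martingale in $z_j$ with respect to $\sigma(\xi_i:X_{ij}\le z_j)$. For $r>1$ and $\lambda>0$, a maximum of $e^{\lambda M/r}$ over other coordinates is therefore a nonnegative submartingale. Apply Doob's $L^r$ inequality to each coordinate in turn, and let $r\to\infty$, so that $(r/(r-1))^r\to e$. With Hoeffding's lemma, this gives
$$E\max_ze^{\lambda M(z)}\le e^NEe^{\lambda\sum_i\xi_i}\le e^{N+n\lambda^2/8}.$$
Taking $\lambda=4c_\alpha/\sqrt n$ yields $P(\max_zM(z)>c_\alpha\sqrt n)\le e^{N-2c_\alpha^2}$. A union bound over two signs and $2^N$ outcomes proves (i).

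(ii) Define
$$d(p,q)=\max_y\sup_z\big|E[(p_y(X)-q_y(X))1\{X\le z\}]\big|.$$
Let $\epsilon_n$ be the largest discrepancy over boxes between $P_X$ and the empirical law of $X$. The Glivenko–Cantelli theorem gives $\epsilon_n\to0$ almost surely.

For $q\in\mathcal C$, the function $q_y(x)1\{x\le z\}$ is a mixture of indicators of boxes. Its sample mean and its expectation thus differ by at most $\epsilon_n$. Applying Glivenko–Cantelli also to $(Y,X)$ gives $\hat S_n/\sqrt n\to\inf_{q\in\mathcal C}d(p,q)$. By Lemma A.2, the infimum is attained. It is zero only if $p$ agrees almost everywhere with a member of $\mathcal C$.

(iii) Let $d_0=\inf\{d(p,q):p\in\mathfrak q_F,\ q\in\mathcal C\}$.

Suppose $d_0=0$. By Lemma A.2, there are $q\in\mathcal C$ and $p^l\in\mathfrak q_F$ with $d(p^l,q)\to0$. Since these functions are bounded, their integrals converge over every Borel set. Artstein's (1983) theorem states that a measurable $p$ lies in $\mathfrak q_F$ if and only if
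$$\sum_{y\in B}p_y(x)\ge F(G(T|x)\subseteq B)\quad\text{for all }x\text{ and all sets }B\text{ of outcomes}.$$
These inequalities pass to $q$ almost everywhere. This is the first case of the theorem.

Now suppose $d_0>0$. Choose a finite set $Z$ such that the indicators $1\{X\le z\}$, $z\in Z$, form a $d_0/2$-net in $L^1(P_X)$ for all such indicators. The vectors
$$\big(E[(p_y-q_y)(X)1\{X\le z\}]\big)_{y,\,z\in Z},\qquad p\in\mathfrak q_F,\ q\in\mathcal C,$$
form a convex set, and each has supremum norm at least $d_0/2$. By separation, there are weights with $\sum_{y,z}|w_{y,z}|=1$ whose inner product with every such vector is at least $d_0/2$.

Put $\psi(y,x)=\sum_zw_{y,z}1\{x\le z\}$ and $\underline\psi(t,x)=\min_{y\in G(t|x)}\psi(y,x)$. Choosing the selection that minimizes $\psi$ gives
$$E\underline\psi(T,X)-\sup_{q\in\mathcal C}E\sum_y\psi(y,X)q_y(X)\ge d_0/2.$$
Under every selection, $\psi(Y_i,X_i)\ge\underline\psi(T_i,X_i)$. Hence
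$$\frac{\hat S_n}{\sqrt n}\ge\frac{d_0}2-\Big|\frac1n\sum_i\underline\psi(T_i,X_i)-E\underline\psi(T,X)\Big|-\epsilon_n.$$
The right side does not depend on the selection mechanism and converges almost surely to $d_0/2$. This proves the uniform convergence. ∎
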